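\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\At}{\mathcal{A}_\beta}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Roman{theorem}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On dimension stability and the compactness of atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we give a short proof of the theorem of Spector and Stolyarov
that measures in the space $DS_\beta(\R^d)$, $\beta\in(0,d]$, are absolutely
continuous with respect to $\Haus^\beta$, and so have lower Hausdorff
dimension at least $\beta$. The $\beta$-atoms form a weak-star compact set.
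Every element of $DS_\beta(\R^d)$ is therefore an integral of atoms, and the
theorem reduces to the case of one atom.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Introduction and Main Results}

Lower bounds for dimension usually do not survive weak-star limits in the
space $M_b(\R^d)=C_0(\R^d)'$ of finite signed measures, since smooth densities
can concentrate to a point mass. The dimension meant here is
\begin{align*}
\dim_{\Haus}\mu:=\inf\{\dim_{\Haus}E\colon E\text{ Borel},\ |\mu|(E)>0\}.
\end{align*}
Additional structure can prevent such concentration. Gradient measures have
dimension at least $d-1$ by the coarea formula, and divergence free measures
have dimension at least $1$ by S.~Smirnov's decomposition \cite{Smirnov}. In
both cases the measure is an integral of elementary pieces, each of which has
the required dimension.

D.~Spector and D.~Stolyarov \cite{SS} introduced a scale of scalar spaces with
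this kind of stability, one for each $\beta\in(0,d]$. In recalling their
definitions we write $\|\mu\|:=|\mu|(\R^d)$ and $e^{t\Delta}\mu:=p_t*\mu$,
where $p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$.

\begin{definition}[$\beta$-atom]
A measure $a\in M_b(\R^d)$ is a $\beta$-atom if, for some axis-parallel cube
$Q$ of side length $l(Q)>0$,
\begin{enumerate}
\item $\supp a\subset Q$;
\item $a(Q)=0$;
\item $|e^{t\Delta}a(x)|\leq l(Q)^{-\beta}\,t^{(\beta-d)/2}$ for all
$x\in\R^d$ and $t>0$;
\item $\|a\|\leq1$.
\end{enumerate}
We may always take $Q$ closed. The set of all $\beta$-atoms is denoted by
$\At$.
\end{definition}

\begin{definition}[The space $DS_\beta$]
A measure $\mu\in M_b(\R^d)$ belongs to $DS_\beta(\R^d)$ if there are
$a_{i,n}\in\At$ and $\lambda_{i,n}\in\R$ with
\begin{align}\label{approx}
\sum_{i=1}^n\lambda_{i,n}a_{i,n}\overset{*}{\rightharpoonup}\mu,
\qquad \limsup_{n\to\infty}\sum_{i=1}^n|\lambda_{i,n}|<\infty.
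\end{align}
The infimum of the possible values of this upper limit is
$\|\mu\|_{DS_\beta}$.
\end{definition}

The space $DS_d$ is the real Hardy space, the components of a divergence free
measure lie in $DS_1$ (see \cite{SS,HS}), and those of a gradient measure lie
in $DS_{d-1}$ (see \cite{SSS}). Our purpose is to give a simple proof of the
main theorem of \cite{SS}.

\begin{theorem}[Spector--Stolyarov]\label{main}
Let $\beta\in(0,d]$ and $\mu\in DS_\beta(\R^d)$. Then $|\mu|\ll\Haus^\beta$,
and in particular
\begin{align*}
\dim_{\Haus}\mu\geq\beta.
\end{align*}
Moreover, for each $\epsilon>0$ there is $\delta>0$ such that
$|\mu|(E)<\epsilon$ for all Borel sets $E$ with
$\Haus^\beta_\infty(E)<\delta$.
\end{theorem}

\noindent
Here the Hausdorff content $\Haus^\beta_\infty(E)$ is the infimum of
$\sum_i r_i^\beta$ over countable covers of $E$ by open balls $B(x_i,r_i)$. It
has the same null sets as $\Haus^\beta$. The displayed inequality is
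\cite[Theorem 8]{SS}.\footnote{We number the theorems and the corollary in the
introduction of \cite{SS} consecutively from 1 to 8. The last one is cited as
Theorem H in \cite{CGHS}.} The other assertions are the stronger conclusions
reached in its proof.

The argument in \cite{SS} has two parts. Littlewood--Paley theory is used to
show that a fractional grand maximal function of $\mu$ is Choquet integrable
with respect to $\Haus_\infty^\beta$ \cite[Theorem 6]{SS}. The dimension is
then extracted from this integrability by truncating the maximal function and
applying a special covering lemma to its level sets \cite[Theorem 7]{SS}. The
later papers \cite{CGHS,SSS,Stolyarov} quote the result, and we know of no
other proof.

We avoid both parts by showing that, as for gradients and divergence free
fields, $\mu$ is an integral of elementary pieces.

\begin{theorem}\label{superposition}
Let $\beta\in(0,d]$. In the weak-star topology, $\At$ is compact and
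metrizable. For each $\mu\in DS_\beta(\R^d)$ there is a finite non-negative
Borel measure $P$ on $\At$ such that
\begin{align}\label{barycenter}
\int\varphi\,d\mu=\int_{\At}\Big(\int\varphi\,da\Big)\,dP(a)
\qquad\text{for all }\varphi\in C_0(\R^d).
\end{align}
\end{theorem}

Once \eqref{barycenter} is known, it is enough that each atom vanish on
$\Haus^\beta$-null sets. No estimate uniform in the atom is required, and
this is why maximal functions, Choquet integrals, and Fourier analysis
disappear from the proof.

The new point is the compactness of $\At$ and its use for this reduction. The
other ingredients are known, although we prove them here. The passage from
compactness to \eqref{barycenter} is the standard barycenter argument, see
\cite[Proposition 1.2]{Phelps}. For $\beta=d$ there are related compactness
arguments in R.~Coifman and G.~Weiss' proof that $\mathrm{H}^1=(VMO)'$
\cite[Section 4]{CW}, and in the identification of $DS_d$ in \cite{SS}. The
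statement for one atom is an easy case of the Frostman lemmas for signed
measures developed by Stolyarov and M.~Wojciechowski \cite{SW} and by
N.~Dobronravov, see \cite[Lemma 2.3]{Dobronravov}. Our treatment of it, in
which differentiation of measures fixes the sign and the tail of the kernel is
discarded, follows the idea of \cite{Dobronravov}. Differentiation plays the
same role in \cite{SS}.

We add two complements, neither of which is used for Theorem \ref{main}. The
first consists of the Sobolev inequalities \cite[Theorems 1--3]{SS}. As in
that paper we verify them on atoms, but we obtain all three from one pointwise
bound. Throughout, constants implied by $\lesssim$ depend only on
$\alpha,\beta,d$.

\begin{theorem}[Spector--Stolyarov]\label{sobolev}
Let $\beta\in(0,d]$, $\alpha\in[0,d)$, and $\mu\in DS_\beta(\R^d)$. Let
$\nu\geq0$ be a Radon measure with $\nu(B(x,r))\leq r^{d-\alpha}$ for all
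balls. Then
\begin{align}
\int_0^\infty t^{\alpha/2}\|e^{t\Delta}\mu\|_{L^{d/(d-\alpha),1}}\frac{dt}{t}
&\lesssim\|\mu\|_{DS_\beta}&&\text{if }\alpha>0,\label{S1}\\
\Big\|\int_0^\infty t^{\alpha/2}|e^{t\Delta}\mu|\frac{dt}{t}\Big\|_{L^1(\nu)}
&\lesssim\|\mu\|_{DS_\beta}&&\text{if }\alpha>d-\beta,\label{S2}\\
\Big\|\sup_{t>0}t^{\alpha/2}|e^{t\Delta}\mu|\Big\|_{L^1(\nu)}
&\lesssim\|\mu\|_{DS_\beta}&&\text{if }\alpha\geq d-\beta.\label{S3}
\end{align}
\end{theorem}

\noindent
Recall that the Riesz potential is
$I_\alpha\mu=\Gamma(\alpha/2)^{-1}\int_0^\infty t^{\alpha/2-1}e^{t\Delta}\mu\,dt$.
The left side of \eqref{S1} is the form of the Besov--Lorentz norm
$\|I_\alpha\mu\|_{\dot B^{0,1}_{d/(d-\alpha),1}}$ used in \cite{SS}, and that
of \eqref{S2} controls $\|I_\alpha\mu\|_{L^1(\nu)}$.

The second complement recovers the general criterion \cite[Theorem 7]{SS}
under a weaker hypothesis. For $r>0$ set
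\begin{align*}
G_r\mu(x)&:=\int e^{-|x-y|^2/r^2}\,d\mu(y)=\pi^{d/2}r^d\,e^{r^2\Delta/4}\mu(x),\\
N_\beta\mu(z)&:=\sup\{r^{-\beta}|G_r\mu(x)|\colon r>0,\ |x-z|\leq r\}.
\end{align*}

\begin{theorem}\label{criterion}
Let $\beta\in(0,d]$ and $\mu\in M_b(\R^d)$. If
\begin{align}\label{weak}
\liminf_{\lambda\to\infty}\lambda\,\Haus^\beta_\infty(\{N_\beta\mu>\lambda\})=0,
\end{align}
then $|\mu|\ll\Haus^\beta$.
\end{theorem}

The note is arranged in the following way. Subsection \ref{example} contains
an example that explains the role of cancellation. Section \ref{preliminaries}
treats a single atom, and Section \ref{dimension} proves Theorems
\ref{superposition} and \ref{main}. These two sections contain the entire
proof of the main theorem. Theorems \ref{sobolev} and \ref{criterion} are
proved in Sections \ref{sobolev section} and \ref{revisited}.

\subsection{An Example}\label{example}

\begin{example}
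Let $a_l$ have density $l^{-d}$ on one half of the cube $[0,l]^d$ and
$-l^{-d}$ on the other. The heat extensions of $a_l$ and $|a_l|$ are bounded
by $\min\{l^{-d},t^{-d/2}\}\leq l^{-\beta}t^{(\beta-d)/2}$. Thus $a_l$ is a
$\beta$-atom, while $|a_l|$ satisfies every condition except (2). As $l\to0$,
\begin{align*}
|a_l|\overset{*}{\rightharpoonup}\delta_0,
\qquad a_l\overset{*}{\rightharpoonup}0.
\end{align*}
The first limit shows that atoms are not uniformly absolutely continuous with
respect to $\Haus^\beta_\infty$, and that Theorem \ref{main} fails without
(2). The second shows what makes $\At$ compact: atoms that concentrate tend to
zero, which is again an atom.
\end{example}

\section{Preliminaries}\label{preliminaries}

Beyond elementary measure theory, we use two textbook facts. The first is the
Banach--Alaoglu theorem for measures: if $X$ is $\R^d$ or a compact metrizable
space, then closed balls of $M_b(X)=C_0(X)'$ are weak-star compact and
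metrizable. The second is the differentiation theorem for Radon measures
\cite[Corollary 2.14]{Mattila}, applied to the sign
$\sigma=d\mu/d|\mu|\in\{\pm1\}$ of $\mu\in M_b(\R^d)$:
\begin{align}\label{differentiation}
\lim_{\rho\to0}\frac{\mu(B(x,\rho))}{|\mu|(B(x,\rho))}=\sigma(x)
\qquad\text{for $|\mu|$-almost every }x.
\end{align}

\begin{lem}\label{gaussian}
Let $\mu\in M_b(\R^d)$ and $\beta\in(0,d]$. The sets
\begin{align*}
F_k(\mu):=\{x\colon|\mu|(B(x,r))\leq6|G_r\mu(x)|+kr^\beta\text{ for all }r>0\},
\qquad k\in\N,
\end{align*}
are closed, and their union has full $|\mu|$-measure.
\end{lem}

\begin{proof}
The sets are closed because $x\mapsto|\mu|(B(x,r))$ is lower semicontinuous
and $G_r\mu$ is continuous. Let $x$ satisfy \eqref{differentiation}. Since
$F_k(-\mu)=F_k(\mu)$, we may suppose $\sigma(x)=1$. Then there is $\delta>0$
such that
\begin{align*}
\mu(B(x,\rho))\geq\tfrac12|\mu|(B(x,\rho))\qquad\text{for }0<\rho\leq\delta.
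\end{align*}
By Fubini's theorem,
\begin{align*}
G_r\mu(x)=\int_0^\infty\mu\big(B(x,r\sqrt s)\big)e^{-s}\,ds.
\end{align*}
Let $r\leq\delta/2$. The quantity $\mu(B(x,r\sqrt s))$ is non-negative for
$s\leq\delta^2/r^2$, is at least $\frac12|\mu|(B(x,r))$ for $1\leq s\leq4$,
and is always at least $-\|\mu\|$. As $e^{-1}-e^{-4}>1/3$, we get
\begin{align*}
|\mu|(B(x,r))\leq6\,G_r\mu(x)+6\|\mu\|e^{-\delta^2/r^2},
\end{align*}
and the last term is $O(r^\beta)$. For $r>\delta/2$ we simply have
$|\mu|(B(x,r))\leq\|\mu\|(2r/\delta)^\beta$. Hence $x\in F_k(\mu)$ for large
$k$.
\end{proof}

\begin{cor}\label{one atom}
If $a\in\At$, then $|a|\ll\Haus^\beta$.
\end{cor}

\begin{proof}
Condition (3) gives $|G_ra|\leq Cr^\beta$ with $C$ depending on $a$. A ball of
radius $r$ that meets $F_k(a)$ lies in a ball of radius $2r$ centered in
$F_k(a)$, so its $|a|$-measure is at most $(6C+k)(2r)^\beta$. Summing over a
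cover of a Borel set $E$, we find
\begin{align*}
|a|(E\cap F_k(a))\leq2^\beta(6C+k)\,\Haus^\beta_\infty(E).
\end{align*}
If $\Haus^\beta(E)=0$, this vanishes for every $k$, and $|a|(E)=0$ by Lemma
\ref{gaussian}.
\end{proof}

\section{The Dimension Estimate}\label{dimension}

We start with the representation of $\mu$ as an integral of atoms.

\begin{proof}[Proof of Theorem \ref{superposition}]
By (4), $\At$ lies in the unit ball of $M_b(\R^d)$, so for the first assertion
we need only show that it is sequentially closed. Let $a_n$ be atoms with
cubes $Q_n$, and let $a_n\overset{*}{\rightharpoonup}a$. As
$p_t\in C_0(\R^d)$, we have $e^{t\Delta}a_n\to e^{t\Delta}a$ pointwise. Along
a subsequence, one of three cases occurs.

\emph{Case 1: $l(Q_n)\to\infty$.} Then (3) gives $e^{t\Delta}a=0$ for all
$t>0$, so $a=0\in\At$.

\emph{Case 2: $l(Q_n)\to0$ or $\dist(0,Q_n)\to\infty$.} Any
$\varphi\in C_0(\R^d)$ is uniformly continuous and vanishes at infinity. By
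(1), (2), and (4),
\begin{align*}
\Big|\int\varphi\,da_n\Big|\leq\sup_{x,y\in Q_n}|\varphi(x)-\varphi(y)|\to0,
\end{align*}
so again $a=0\in\At$.

\emph{Case 3: the centers and side lengths of $Q_n$ converge to those of a
closed cube $Q$ with $l(Q)>0$.} Conditions (1), (3), and (4) pass to the
limit. So does (2), as one sees by testing with a function in $C_c(\R^d)$
equal to $1$ near $Q$. Thus $a\in\At$.

Now let $\mu$ be given by \eqref{approx}. Since $\At=-\At$, we may assume
$\lambda_{i,n}\geq0$. The measures
\begin{align*}
P_n:=\sum_{i=1}^n\lambda_{i,n}\,\delta_{a_{i,n}}
\end{align*}
on the compact metrizable space $\At$ have bounded masses, so a subsequence
converges weakly-star to a finite measure $P\geq0$. For $\varphi\in C_0(\R^d)$
the function $a\mapsto\int\varphi\,da$ is continuous on $\At$. Therefore,
along this subsequence,
\[
\int\varphi\,d\mu=\lim_n\int_{\At}\Big(\int\varphi\,da\Big)\,dP_n(a)
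=\int_{\At}\Big(\int\varphi\,da\Big)\,dP(a).\qedhere
\]
\end{proof}

The main theorem now follows by dominated convergence.

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ be a non-empty compact set with $\Haus^\beta(K)=0$. The functions
$\varphi_j:=(1-j\dist(\cdot,K))_+$ belong to $C_c(\R^d)$ and decrease to
$\chi_K$. For every $a\in\At$ we have $|\int\varphi_j\,da|\leq1$ and, by
Corollary \ref{one atom}, $\int\varphi_j\,da\to a(K)=0$. Hence
\eqref{barycenter} gives
\begin{align*}
\mu(K)=\lim_{j\to\infty}\int\varphi_j\,d\mu
=\lim_{j\to\infty}\int_{\At}\Big(\int\varphi_j\,da\Big)\,dP(a)=0.
\end{align*}
Let $E$ be a Borel set with $\Haus^\beta(E)=0$, and split it as $E^+\cup E^-$
by the Hahn decomposition of $\mu$. Each compact subset $K$ of $E^+$ or of
$E^-$ satisfies $|\mu|(K)=|\mu(K)|=0$. By inner regularity, $|\mu|(E)=0$.
Since sets of dimension less than $\beta$ are $\Haus^\beta$-null, this also
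shows $\dim_{\Haus}\mu\geq\beta$.

If the last assertion failed, there would be $\epsilon>0$ and Borel sets $E_j$
with $\Haus^\beta_\infty(E_j)<2^{-j}$ and $|\mu|(E_j)\geq\epsilon$. The set
$\bigcap_m\bigcup_{j\geq m}E_j$ would then have content zero and
$|\mu|$-measure at least $\epsilon$, contrary to what we have just proved.
\end{proof}

\section{Sobolev Inequalities}\label{sobolev section}

For $p>1$ we use the norm
$\|f\|_{L^{p,1}}=\int_0^\infty|\{|f|>s\}|^{1/p}\,ds$. By Chebyshev's
inequality,
\begin{align}\label{interpolation}
\|f\|_{L^{d/(d-\alpha),1}}
\leq\int_0^{\|f\|_{L^\infty}}\Big(\frac{\|f\|_{L^1}}{s}\Big)^{1-\alpha/d}ds
=\frac d\alpha\,\|f\|_{L^1}^{1-\alpha/d}\|f\|_{L^\infty}^{\alpha/d}.
\end{align}

\begin{proof}[Proof of Theorem \ref{sobolev}]
The three left sides are sublinear in $\mu$. By Fatou's lemma they are lower
semicontinuous under pointwise convergence of heat extensions, and hence along
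the sequence in \eqref{approx}. It therefore suffices to bound them for an
atom $a$. Push $a$ and $l(Q)^{\alpha-d}\nu$ forward by the translation and
dilation that take $Q$ to $[-\frac12,\frac12]^d$. This preserves the
hypotheses and the left sides, so we may assume $Q=[-\frac12,\frac12]^d$.

By (1), (2), and (4), $|e^{t\Delta}a(x)|$ is at most the oscillation of
$p_t(x-\cdot)$ on $Q$. Using $|\nabla p_t(z)|\lesssim(\sqrt t+|z|)^{-d-1}$,
together with (3), we obtain
\begin{align}\label{pointwise}
|e^{t\Delta}a(x)|\lesssim
\min\Big\{t^{(\beta-d)/2},\ \big(\sqrt t+\dist(x,Q)\big)^{-d-1}\Big\}.
\end{align}
As $\|e^{t\Delta}a\|_{L^1}\leq1$, the bounds \eqref{interpolation} and
\eqref{pointwise} give
\begin{align*}
t^{\alpha/2}\|e^{t\Delta}a\|_{L^{d/(d-\alpha),1}}
\lesssim\min\{t^{\beta/2},t^{-1/2}\}^{\alpha/d}.
\end{align*}
This is integrable against $dt/t$, which proves \eqref{S1}.

Let $g$ be the function whose $L^1(\nu)$ norm appears in \eqref{S2} or
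\eqref{S3}, with $\alpha$ in the corresponding range. By \eqref{pointwise},
\begin{align*}
t^{\alpha/2}|e^{t\Delta}a|\lesssim
\min\{t^{(\alpha+\beta-d)/2},t^{(\alpha-d-1)/2}\},
\end{align*}
so $g\lesssim1$. For $x\notin Q$, the second bound in \eqref{pointwise} and
the substitution $t=s\dist(x,Q)^2$ give
$g(x)\lesssim\dist(x,Q)^{\alpha-d-1}$. Thus
$g(x)\lesssim(1+|x|)^{\alpha-d-1}$, and
\[
\int g\,d\nu\lesssim\sum_{j\geq0}2^{j(\alpha-d-1)}\nu(B(0,2^j))
\leq\sum_{j\geq0}2^{-j}=2.\qedhere
\]
\end{proof}

\section{The Maximal Function Criterion Revisited}\label{revisited}

Let us first check that Theorem \ref{criterion} contains
\cite[Theorem 7]{SS}. The hypothesis there gives
$\int_0^\infty\Haus^\beta_\infty(\{\mathrm{M}\mu>\lambda\})\,d\lambda<\infty$,
where
\begin{align*}
\mathrm{M}\mu(z):=\sup_{\Phi}\sup_{r>0}
r^{-\beta}\Big|\int\Phi\Big(\frac{z-y}{r}\Big)\,d\mu(y)\Big|
\end{align*}
and $\Phi$ ranges over the Schwartz functions for which finitely many given
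seminorms are at most $1$. The functions $w\mapsto e^{-|w+h|^2}$, $|h|\leq1$,
are bounded in every Schwartz seminorm, so $N_\beta\mu\leq C\,\mathrm{M}\mu$
for some $C$. Hence $\Haus^\beta_\infty(\{N_\beta\mu>\lambda\})$ is integrable
in $\lambda$, which forces \eqref{weak}.

The proof combines Lemma \ref{gaussian} with the usual selection of maximal
dyadic cubes. In this section cubes are half-open.

\begin{proof}[Proof of Theorem \ref{criterion}]
Fix a Borel set $E$ with $\Haus^\beta(E)=0$, and let $k\in\N$ and
$\epsilon>0$. By \eqref{weak} there is $\lambda\geq k$ for which
$E\cup\{N_\beta\mu>\lambda\}$ has content less than $\epsilon/\lambda$. A ball
of radius $r$ is covered by $2^d$ dyadic cubes of side at most $4r$, so this
set has a cover by dyadic cubes $R_i$ with
$\sum_il(R_i)^\beta\lesssim\epsilon/\lambda$.

Since $\beta\leq d$, the set $V:=\bigcup_iR_i$ has finite volume. It is
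therefore the disjoint union of the maximal dyadic cubes $S$ contained in it.
By maximality, each $S$ is the union of the $R_i$ that it contains. The
subadditivity of $s\mapsto s^{\beta/d}$ then gives
\begin{align}\label{packing}
\sum_Sl(S)^\beta=\sum_S|S|^{\beta/d}\leq\sum_i|R_i|^{\beta/d}
\lesssim\epsilon/\lambda.
\end{align}

Suppose that $S$ contains a point $x\in F_k(\mu)$. The parent of $S$ contains
a point $z\notin V$, and $N_\beta\mu(z)\leq\lambda$. With
$r:=2\sqrt d\,l(S)$ we have $|x-z|\leq r$ and $S\subset B(x,r)$, whence
\begin{align*}
|\mu|(S)\leq6|G_r\mu(x)|+kr^\beta\leq7\lambda r^\beta
\lesssim\lambda\,l(S)^\beta.
\end{align*}
These cubes cover $E\cap F_k(\mu)$, so \eqref{packing} yields
$|\mu|(E\cap F_k(\mu))\lesssim\epsilon$. As $\epsilon$ and $k$ are arbitrary,
Lemma \ref{gaussian} shows that $|\mu|(E)=0$.
\end{proof}

\end{document}
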